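# Optimal Quantum Random Number Generation from Tunneling in a Si Diode with Arbitrary After-pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhang, Li and Long built a quantum random number generator (QRNG) from the time intervals between tunneling signals in a Si diode. They corrected for after-pulses with a fitted pre-selection that ran on a PC. Here we replace the pre-selection by a counter: a block ends after a fixed number of silent clock periods. We prove that the block then holds at least as much private randomness as the block of a noise-free diode. This is true at every block length, for noise with unlimited memory, and against quantum side information. For every classical noise whose internal variables the adversary knows, the two amounts are equal, so the scheme is optimal. We also find the exact worst-case rates when the adversary is told which signals were noise, and for diode arrays with arbitrary crosstalk.

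## I. Introduction

Cryptography needs numbers that are both uniform and unknown to an adversary. Statistical tests examine only uniformity. Secrecy has to be derived from a model of the device, including its noise.

Early optical QRNGs used the path of a photon [1] or its arrival time [2]. In 2013, Frauchiger, Renner and Troyer treated detector noise as side information and removed it by hashing [3]. After-pulses are difficult in this framework because they depend on earlier outputs, through a law that varies between diodes [4]. Later work modeled them [5], bounded the min-entropy of individual samples [6], or discarded the data near each detection [7]. A generator reported in December 2026 still uses guard intervals and rejection [8]. In key distribution, recent proofs cut detector memory off at a finite length [9,10]. Entropy accumulation and probability estimation [11,12] give general lower bounds for devices with memory, and chain rules extend them to leakage [13]. We know of no analysis that determines the optimal output length of a diode with unrestricted after-pulses.

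The generator of Zhou *et al.* [14] encodes each interval in 10 bits and reports a min-entropy of 9.79 after pre-selection. That figure describes the histogram of single intervals. It accounts for neither correlations nor side information, and the authors left open how to process the data as an ensemble, which they needed for an FPGA. In this paper we solve that problem with an optimal scheme. Write

$$S(y)=(1+y)\log(1+y)-y\log y ,$$

let $h$ be the binary entropy, and take logarithms to base 2. With tunneling probability $p$ per period and $g=p/(1-p)$, we obtain three results.

1. Each silent period yields $S(g)$ bits, whatever the noise does. Our upper and lower bounds are given by the same function at every block length.
2. If the adversary learns the times of the noise signals, the rate falls to $S(g)-cS(a/c)$, or to zero if this is negative. Here $a$ is the number of noise signals per silent period, $c=1+(d+1)g$, and $d$ is the hold-off in periods.
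3. An array with arbitrary crosstalk and click fraction $r$ yields $h(p)-r\,h(p/r)$ bits per ready pixel and period.

Each rate comes with a matching converse, the second under the condition $dp\le1/2$. The first rate is what general methods [11,12] would lead one to expect. What is new there is the exact finite-length reduction to a noise-free diode. The work is theoretical, and we report no experiment or simulation.

## II. Tunneling and noise in Si SPAD

A dark single-photon avalanche diode (SPAD) fires through tunneling, thermal generation, or the release of a trapped carrier. We trust only tunneling and call everything else noise.

Time is divided into clock periods. A period is *ready* if no avalanche occurred in the preceding $d$ periods. A ready period contains a *click* ($X_i=1$) or is *silent* ($X_i=0$). We make three assumptions.

**Noise.** The traps and surroundings form a quantum system $V$ of any dimension. In the $i$th ready period, a quantum instrument acts on $V$ and returns a *flag* $Z_i\in\{0,1\}$. The instrument may depend on all earlier clicks and flags. If $Z_i=1$, the diode clicks.

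**Tunneling.** If $Z_i=0$, the diode clicks with probability $p\in(0,1)$. This event is fresh, that is, independent of the past, of $V$ and of the adversary.

**Adversary.** Eve holds a system $E$, initially in an arbitrary joint state with $V$. She receives nothing from the device, not even the duration of a block. Section IV C relaxes this.

Only a lower bound on the tunneling probability is needed. If its true value is $p_i\ge p$, the excess can be assigned to the noise, which then flags with an additional probability $(p_i-p)/(1-p)$. In this way the model covers every classical process whose click probability, given the past and Eve's data, is at least $p$.

The exponential after-pulse law of Ref. [14] is a special case. So are power-law tails, cascades of after-pulses, drift and injected light. Blinding, which suppresses clicks, is excluded. The bound $p$ must come from characterization of the diode, because noise known to Eve could imitate any record.

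## III. Scheme

The scheme fixes the number of silent periods in a block and lets the number of clicks vary. This stopping rule is known in statistics as inverse sampling [15]. The parameters $m$, $N_{\max}$, $b$ and $\ell$ are chosen in advance.

**Step 1.** Apply a fixed bias, and skip the periods that are not ready.

**Step 2.** Count silent periods, and end the block at the $m$th one.

**Step 3.** At the $j$th click, record the number $n_j$ of silent periods since the previous click, or since the start of the block.

**Step 4.** Abort if the number of clicks $N$ exceeds $N_{\max}$.

**Step 5.** Write each $n_j$ as $\lfloor n_j/2^b\rfloor$ zeros, a one, and its $b$ lowest bits [16]. Concatenate these words and pad with zeros to length $(b+1)N_{\max}+\lfloor m/2^b\rfloor$.

**Step 6.** Multiply by a uniformly random binary Toeplitz matrix $F$ with $\ell$ rows, and output the result $K$. The matrix may be public but must be independent of the device and of $E$.

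The words fit because $\sum_j n_j<m$. The padded string determines the $n_j$, and hence the record $x$ of the ready periods. The map $x\mapsto K$ is therefore two-universal.

Consider first a noise-free diode. Its record $q$ is a binary word that ends at its $m$th zero. If $q$ has $k$ ones, its probability is

$$P(q)=P_k:=p^k(1-p)^m .$$

The number $G$ of ones is a sum of $m$ independent geometric variables, with

$$\Pr[G=k]=\binom{m+k-1}{k}P_k,\qquad \mathbb E\,G=mg,\qquad \operatorname{Var}G=mg(1+g). \tag{1}$$

Define

$$\delta_m(\lambda)=\sum_q[P(q)-\lambda]_+,\qquad H_m(\varepsilon)=-\log\min\{\lambda:\delta_m(\lambda)\le\varepsilon\}, \tag{2}$$

where $[y]_+=\max(y,0)$. The quantity $H_m(\varepsilon)$ is the smooth min-entropy [17] of the noise-free block. The next section shows that it also governs the noisy block.

## IV. Set-up and Post-processing

### A. Security set-up

Let $\rho_{KFE}$ be the subnormalized state of the accepted runs, and let $u_K$ be the uniform state. The error is the usual composable distance

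$$D=\tfrac12\|\rho_{KFE}-u_K\otimes\rho_{FE}\|_1 .$$

We use the leftover hash lemma in the following form [18]. Suppose a subnormalized state $\sum_x|x\rangle\langle x|\otimes\tilde\rho_x$ satisfies $\tilde\rho_x\le\lambda\tau$ for all $x$, with one normalized state $\tau$. Then two-universal hashing to $\ell$ bits has error at most $\frac12\sqrt{2^\ell\lambda}$.

An additional positive part of trace $\delta$ adds at most $\delta$ to the error, by the triangle inequality. So if Eve's operators for accepted records satisfy $0\le\tilde\rho_x\le\rho_x$, $\tilde\rho_x\le\lambda\tau$ and $\sum_x\operatorname{tr}(\rho_x-\tilde\rho_x)\le\delta$, then

$$D\le\delta+\tfrac12\sqrt{2^\ell\lambda}. \tag{3}$$

### B. Post-processing without pre-selection

A *history* $(x,z)$ consists of a complete record and its flags. Deleting the flagged positions from $x$ leaves a word $q(x,z)$ of tunneling outcomes. A flag always produces a click, so no zero is deleted. Hence $q(x,z)$ ends at its $m$th zero, exactly as a noise-free record does. This is the reason for counting silent periods.

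Apply to $\rho_{VE}$ the instrument maps selected by $(x,z)$, trace out $V$, and call the result $\sigma_{x,z}$. The tunneling events contribute only scalar factors, so Eve's operator for the record $x$ is

$$\rho_x=\sum_z P\big(q(x,z)\big)\,\sigma_{x,z}. \tag{4}$$

These operators obey two inequalities:

$$\sum_z\sigma_{x,z}\le\rho_E\quad\text{for every }x, \tag{5}$$

$$\sum_{(x,z):\,q(x,z)=q}\operatorname{tr}\sigma_{x,z}\le1\quad\text{for every }q. \tag{6}$$

To prove (5), fix $x$ and sum over the flags from the last to the first. At each position, the flags compatible with $x$ select some or all outcomes of one instrument. The sum of the selected maps acts only on $V$ and does not increase the trace. It can therefore only decrease the marginal on $E$ in the operator order. After the first position, $\rho_E$ remains.

To prove (6), run the device with its tunneling outcomes read from the fixed word $q$. The histories in the sum are mutually exclusive outcomes of this run, and $\operatorname{tr}\sigma_{x,z}$ are their probabilities.

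Now cap the weights in (4):

$$\tilde\rho_x=\sum_z\min\{P(q(x,z)),\lambda\}\,\sigma_{x,z}.$$

By (5), $\tilde\rho_x\le\lambda\rho_E$. Grouping the histories by $q$ and using (6) gives

$$\sum_x\operatorname{tr}(\rho_x-\tilde\rho_x)\le\sum_q[P(q)-\lambda]_+=\delta_m(\lambda).$$

Restricting to accepted records preserves both bounds. Equation (3) now gives our main result.

**Theorem 1.** *For every noise allowed in Sec. II, every $m$ and every $\lambda>0$,*

$$D\le\delta_m(\lambda)+\tfrac12\sqrt{2^\ell\lambda}. \tag{7}$$

*In particular, $\ell=\lfloor H_m(\varepsilon/2)-2\log(1/\varepsilon)\rfloor$ gives $D\le\varepsilon$.*

No parameter of the noise appears in this bound. Neither does $N_{\max}$, which only sets the size of the buffer.

For a simple formula, note that $\delta_m(P_k)\le\Pr[G<k]$. Any $k$ with $\Pr[G<k]\le\varepsilon/2$ therefore permits

$$\ell=\Big\lfloor k\log\frac1p+m\log\frac1{1-p}-2\log\frac1\varepsilon\Big\rfloor . \tag{8}$$

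Taking $k=mg-o(m)$ gives $R_1=S(g)$ bits per silent period.

One matrix can serve $B$ consecutive blocks, with total error at most $B\varepsilon$, provided an abort discards the whole run. For block $j$, include the earlier records in $E$. Requiring the other blocks to be accepted only decreases each $\sigma_{x,z}$, so (7) still holds. Replacing the outputs by uniform strings one at a time, from last to first, proves the claim.

### C. Disclosed after-pulses

Suppose now that Eve also receives $w$, consisting of the duration of the block and the times of its flags. This is more harmful than knowledge of the initial state of the traps, because an after-pulse carries information about earlier clicks. We assume here that avalanches occur only in ready periods, so each click occupies $d+1$ periods.

Keep only the accepted histories with $k\le G\le k'$, where $G$ counts the ones in $q(x,z)$. By (6), the removed trace is at most $\Pr[G\notin[k,k']]$, evaluated with (1).

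A kept history has at most $A=N_{\max}-k$ flags. It has at most $U=m+(d+1)k'$ periods that are not occupied by a flag or its hold-off. For each flag, note how many of these periods precede it. The resulting multiset has at most $A$ elements from $\{0,\dots,U-1\}$, and it determines the flag times. The duration is determined by $N$. Hence $w$ lies in a set $\mathcal W$ with

$$|\mathcal W|\le W:=(N_{\max}+1)\binom{U+A}{A}.$$

Given $x$, different $z$ give different $w$. Also, $\sigma_{x,z}\le\rho_E$ by (5), and $P(q)\le P_k$ on kept histories. Thus

$$\tilde\rho_x\le P_k\sum_{w\in\mathcal W}|w\rangle\langle w|\otimes\rho_E ,$$

and (3) applies with $\lambda=WP_k$.

For long blocks, set $N_{\max}=\lfloor\nu m\rfloor$ with $\nu>g$, and take $k,k'=mg\mp m^{2/3}$, rounded. Then $U/m\to c=1+(d+1)g$ and $A/m\to a=\nu-g$. Since $\log\binom{U+A}{A}\le U\,S(A/U)$, we obtain the following.

**Theorem 2.** *If Eve learns $w$, then*

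$$D\le\Pr\big[G\notin[k,k']\big]+\tfrac12\sqrt{2^\ell WP_k}.$$

*Every rate below*

$$R_2=\big[S(g)-c\,S(a/c)\big]_+ \tag{9}$$

*bits per silent period is achieved with $D\to0$.*

Here the whole run must be hashed as one block, and later flags must stay hidden. Otherwise an unrestricted memory could signal an old record afterwards, as in the attacks of Ref. [19].

### D. Arrays with crosstalk

Higher speeds call for many pixels. Crosstalk within one clock period breaks the order used above, since a noise click can now depend on a simultaneous tunneling event.

List the ready pixel-periods by time and then by pixel, and take the first $L$. Their tunneling outcomes $Q_1,\dots,Q_L$ are independent bits, each equal to one with probability $p$. We assume only that $X_i\ge Q_i$. The noise may be any instrument on $V$ that depends on the entire word $q$. It leaves Eve with operators $\sigma_{x|q}$ satisfying $\sum_x\sigma_{x|q}=\rho_E$, and she receives nothing else. We accept if $N\le N_{\max}$ and hash $x$.

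Remove the words $q$ with fewer than $k$ ones. For accepted $x$, what remains is

$$\tilde\rho_x=\sum_{q\le x,\ |q|\ge k}p^{|q|}(1-p)^{L-|q|}\sigma_{x|q}\le\Lambda\rho_E,\qquad
\Lambda=\sum_{j\ge k}\binom{N_{\max}}{j}p^j(1-p)^{L-j}.$$

Take $N_{\max}=\lfloor rL\rfloor$ with $p<r<1$, and $k=\lfloor pL-L^{2/3}\rfloor$. The terms of $\Lambda$ decrease for $j\ge pN_{\max}$, so for large $L$ the first term is the largest. Stirling's formula and (3) give the following.

**Theorem 3.** *For any number of pixels and any crosstalk and after-pulses,*

$$D\le\Pr[\mathrm{Bin}(L,p)<k]+\tfrac12\sqrt{2^\ell\Lambda}.$$

*Every rate below*

$$R_3=h(p)-r\,h(p/r) \tag{10}$$

*bits per ready pixel-period is achieved with $D\to0$.*

Expression (10) is the rate-distortion function for covering a point pattern, studied by Lapidoth, Malär and Wang [20]. Here it appears as a security bound against quantum side information.

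## V. Optimality and Output Speed

We now compare the scheme with every other way of processing a block, including pre-selection and guard intervals. Consider any function of the record and a public seed that outputs $\ell$ bits or aborts. Let $\eta$ be its abort probability.

Fix the seed and a value $e$ of Eve's classical data. Let $\mu(\kappa)$ be the conditional probability of accepting with output $\kappa$. Since $\sum_\kappa\mu(\kappa)\le1$, the conditional error is at least

$$\sum_\kappa[\mu(\kappa)-2^{-\ell}]_+\ \ge\sum_{x\text{ accepted}}[\Pr(x|e)-2^{-\ell}]_+ .$$

Averaging over the seed and $e$ gives

$$D\ge\mathbb E\Big[1-\frac{2^{-\ell}}{\Pr(X|e)}\Big]_+-\eta . \tag{11}$$

**Single diode.** Take any classical noise whose blocks end with probability one, and let $e$ be all its internal random variables. These specify, for example, which traps each avalanche will fill and how long each will hold its carrier.

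Given $e$, each flag is a function of the earlier record. The flags can thus be recomputed from $x$ one by one, so $x$ and $q$ determine each other. The conditional distribution of the record is therefore a relabeling of $P(q)$, and (11) becomes

$$D\ge\delta_m(2^{-\ell})-\eta .$$

**Array.** Take $L$ pixels, so that a block fills one period, and put $k'=\lceil pL+L^{2/3}\rceil$. We use the standard random covering argument. Draw

$$J=\Big\lceil L\binom{L}{k'}\Big/\binom{N_{\max}}{k'}\Big\rceil$$

independent uniform sets of $N_{\max}$ pixels. A given set of $k'$ pixels lies in none of them with probability at most $e^{-L}$. As $2^Le^{-L}<1$, some such family covers all sets of size at most $k'$.

Let the crosstalk fire the first member that contains the tunneling pixels, whenever one exists. With probability tending to one, the record passes the test and is one of $J=2^{LR_3+o(L)}$ words. Equation (11) then gives $D\ge1-J2^{-\ell}-o(1)$.

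The attack with disclosed flags is longer and is given in the Appendix. Together these arguments prove the following.

**Theorem 4.**

*(i) For every classical noise as above, with its internal variables known to Eve, any extraction with error $\varepsilon$ and abort probability $\eta<1-\varepsilon$ has $\ell\le H_m(\varepsilon+\eta)$.*

*(ii) Let $dp\le1/2$. For every rate above $R_2$, there is a noise for which any extraction that accepts all records with $N\le\nu m$ has $D\to1$ when $w$ is disclosed.*

*(iii) For every rate above $R_3$, there are arrays and crosstalk for which any extraction that accepts all records with $N\le rL$ has $D\to1$.*

Part (i) holds for each noise separately. Parts (ii) and (iii) are worst-case statements, and (iii) excludes a better bound that is valid for all array sizes.

Theorems 1 and 4(i) also fix the finite-size correction. From (2),

$$(1-m^{-1/2})\Pr[P_G\ge\sqrt m\,\lambda]\le\delta_m(\lambda)\le\Pr[P_G>\lambda].$$

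The variable $-\log P_G$ is affine in $G$, so the Berry–Esseen theorem applies. Equation (7) permits $\ell=\lfloor H_m(\varepsilon-m^{-1/2})-\log m\rfloor$. For fixed $\varepsilon\in(0,1)$ and $\eta=O(m^{-1/2})$, both bounds therefore equal

$$\ell=mS(g)+\sqrt{mg(1+g)}\;\log\frac1p\;\Phi^{-1}(\varepsilon)+O(\log m), \tag{12}$$

where $\Phi$ is the normal distribution function. This is the known expansion for an independent source [21]. Equation (12) shows that arbitrary after-pulses change neither of its two terms.

After-pulses cost only the time they occupy. With $\nu$ clicks per silent period, each occupying $d+1$ periods of length $T$, the speed is

$$\frac{S(g)}{[1+(d+1)\nu]\,T}. \tag{13}$$

Per tunneling click we obtain $S(g)/g$ bits, which approaches $\log(1/p)+1.44$ for small $p$. Adding the min-entropies of single intervals gives only $\log(1/p)$, even without noise.

Table I evaluates the rates for the 2 ns clock of Ref. [14], with $d=9$ to cover its 17 ns hold-off. The values of $p$ and the noise level are assumed, not measured.

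| $p$ | Clicks per second | Theorem 1 | Theorem 2 | Theorem 3 (per pixel) |
|---|---|---|---|---|
| 1/701 | $0.739\times10^6$ | 10.38 (7.67) | 9.65 (7.13) | 10.10 (7.46) |
| 1/21 | $17.2\times10^6$ | 5.52 (95.1) | 5.02 (86.3) | 5.27 (90.7) |

*Table I. Asymptotic private bits per detected click, with Mbit/s in parentheses. There are five noise clicks per hundred tunneling clicks, so $\nu=1.05g$ and $r=\nu/(1+\nu)$.*

The first row is close to the operating point of Ref. [14] if its "6.98MB/s" means megabits. Megabytes would require a mean interval below 90 periods, which cannot carry 9.79 bits. The second row is out of reach of an encoding into 1024 equally likely bins, because its intervals are too short.

For a finite block in the first row, take $m=7\times10^7$, $\varepsilon=10^{-10}$ and $k=97\,800$. With $\bar k=(m+k-1)p$, the Chernoff bound gives

$$\Pr[G<k]=\Pr[\mathrm{Bin}(m+k-1,p)\le k-1]\le e^{-(\bar k-k+1)^2/(2\bar k)}<e^{-24}<\varepsilon/2 .$$

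Equation (8) allows $\ell=1\,068\,000$, which is 98% of $mS(g)$. This is 10.17 private bits per detected click, compared with 9.79 bits of histogram min-entropy per interval kept in Ref. [14].

At this $p$, the asymptotic yield stays above 9.79 bits per click while noise clicks number up to 11% of tunneling clicks. At larger noise levels it falls below that figure, and by Theorem 4(i) no method does better.

## VI. Conclusion

Counting silent periods reduces a diode with arbitrary after-pulses to a noise-free one. The resulting generator needs counters and a Toeplitz hash, rejects no interval, and fits no after-pulse curve. Its output length is optimal up to $O(\log m)$ bits. We have also determined the worst-case cost of disclosed noise signals and of crosstalk.

The guarantees rest on a lower bound for $p$, on the privacy of the tunneling events, and on a diode that cannot be blinded. These must be established for each device, and a hardware implementation remains to be built. The attacks behind Theorem 4(ii) and (iii) are artificial, so further knowledge of the traps or the array geometry may allow higher rates in those two settings.

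## Appendix: Detailed proof of Theorem 4(ii)

We build a noise whose flags look random to Eve but are almost determined by earlier clicks. The idea is borrowed from posterior matching in feedback coding [22]. Here $t$ indexes all clock periods.

**Parameters.** The function $R(y)=S(g)-cS(y/c)$ is continuous and decreasing, with $R(0)>0$. Concavity of $S$ and $c\ge1$ give $R(g)\le0$.

Fix $y\in(0,a)$ with $R(y)>0$. The infimum of $R(y)$ over such $y$ is $R_2$, so it suffices to exclude rates above $R(y)$. Put $\theta=y/(y+c)$. Since $y<g$, we have $\theta<p$, and hence

$$(1-\theta)^d\ge1-dp\ge dp. \tag{A1}$$

**Construction.** Call a period *free* if none of the preceding $d$ periods was flagged. Periods that are not free are never flagged. We arrange by induction that

$$\Pr[Z_t=1\mid Z_{<t}]=\theta\quad\text{in every free period}. \tag{A2}$$

A free period $t$ fails to be ready only if a tunneling click occurred at some $s\in\{t-d,\dots,t-1\}$. Given $Z_{\le s}$, such a click has probability at most $p$. The flags between $s$ and $t$ are all zero, and by induction this has conditional probability at least $(1-\theta)^{d-1}$. By (A1),

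$$\Pr[t\text{ not ready}\mid Z_{<t}]\le\frac{dp}{(1-\theta)^{d-1}}\le1-\theta .$$

So, given $Z_{<t}$, the histories in which $t$ is ready have total probability at least $\theta$. List them in a fixed order, and let the noise flag on an initial segment of probability $\theta$. At most one history has to be split, and on that history the noise tosses a private coin. This establishes (A2).

**Conditional probability of the history.** Let $m_t$, $G_t$ and $A_t$ count the silent periods, tunneling clicks and flags up to time $t$. Let $\Gamma_t$ be the product of the probabilities of the coin outcomes so far. The actual history has probability $\Gamma_t\,p^{G_t}(1-p)^{m_t}$. By (A2), its flag sequence has probability

$$\pi_t=\theta^{A_t}(1-\theta)^{\,t-(d+1)A_t+O(1)},$$

where $O(1)$ is at most $d$ in absolute value. Given the flags, the history therefore has probability

$$\Gamma_t\,2^{-Y_t},\qquad Y_t=-\log\frac{p^{G_t}(1-p)^{m_t}}{\pi_t}. \tag{A3}$$

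Counting periods gives $t-(d+1)A_t=m_t+(d+1)G_t+O(1)$. The strong law of large numbers, applied to the flags and to the tunneling outcomes, gives

$$\frac{A_t}{t-(d+1)A_t}\to\frac{\theta}{1-\theta}=\frac yc,\qquad \frac{G_t}{m_t}\to g .$$

It follows that, almost surely,

$$\frac{A_t}{m_t}\to y,\qquad \frac t{m_t}\to c+(d+1)y,\qquad \frac{Y_t}{m_t}\to R(y)>0. \tag{A4}$$

**The coins are negligible.** Since $\Gamma_t\le1$, (A3) and (A4) show that the conditional probability of the actual history tends to zero almost surely.

For each value of $Z_{<t}$, at most one history is split. For any $\gamma>0$, the probability of a coin toss at time $t$ is therefore at most

$$\gamma+\Pr\big[\Gamma_{t-1}2^{-Y_{t-1}}>\gamma\big].$$

Hence this probability tends to zero. Each toss adds at most one bit to $-\log\Gamma_t$ on average, so $\mathbb E[-\log\Gamma_t]=o(t)$.

Let $n$ be the duration of the block. By (A4), $n/m$ converges to a constant. As $-\log\Gamma_t$ is nonnegative and nondecreasing, Markov's inequality gives $(-\log\Gamma_n)/m\to0$ in probability.

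**The error.** Eve holds $w=(Z_{\le n},n)$. The probability of this value is at most $\pi_n$, the probability of the flag sequence alone. The history determines $w$, so

$$\Pr(X\mid w)\ge\Gamma_n2^{-Y_n}=2^{-m[R(y)+o(1)]},$$

where $o(1)$ tends to zero in probability. Moreover $N/m\to g+y<\nu$, so the block is accepted with probability tending to one. For any fixed $\gamma>0$ and $\ell\ge m[R(y)+\gamma]$, Eq. (11) gives $D\to1$. ∎

## References

[1] T. Jennewein *et al.*, Rev. Sci. Instrum. **71**, 1675 (2000).

[2] M. A. Wayne *et al.*, J. Mod. Opt. **56**, 516 (2009).

[3] D. Frauchiger, R. Renner and M. Troyer, arXiv:1311.4547.

[4] A. W. Ziarkash, S. K. Joshi, M. Stipčević and R. Ursin, Sci. Rep. **8**, 5076 (2018).

[5] X. Lin *et al.*, arXiv:2101.04327.

[6] B. Solymos and L. Bacsárdi, Infocommunications J. **16**(1), 12 (2024).

[7] A. Stanco *et al.*, Phys. Rev. Research **2**, 023287 (2020).

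[8] K. Orhan, K. Erturan, E. Çağlar, C. O. Öncü and O. Arı, arXiv:2612.35235.

[9] S. Nahar, D. Tupkary and N. Lütkenhaus, arXiv:2503.06328.

[10] D. Tupkary and A. Arqand, arXiv:2611.10817.

[11] T. Metger, O. Fawzi, D. Sutter and R. Renner, arXiv:2203.04989.

[12] Y. Zhang, H. Fu and E. Knill, Phys. Rev. Research **2**, 013016 (2020); A. Arqand, T. A. Hahn and E. Y.-Z. Tan, arXiv:2405.05912.

[13] A. Arqand, T. Metger and E. Y.-Z. Tan, arXiv:2407.20396.

[14] H. Zhou, W. Zhang, J. Li and G.-L. Long, arXiv:1805.10588.

[15] J. B. S. Haldane, Biometrika **33**, 222 (1945).

[16] S. W. Golomb, IEEE Trans. Inf. Theory **12**, 399 (1966).

[17] R. Renner and S. Wolf, in *ASIACRYPT 2005*, p. 199.

[18] R. Renner, arXiv:quant-ph/0512258; M. Tomamichel and A. Leverrier, Quantum **1**, 14 (2017).

[19] J. Barrett, R. Colbeck and A. Kent, Phys. Rev. Lett. **110**, 010503 (2013).

[20] A. Lapidoth, A. Malär and L. Wang, arXiv:1102.3080.

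[21] M. Hayashi, IEEE Trans. Inf. Theory **54**, 4619 (2008).

[22] O. Shayevitz and M. Feder, IEEE Trans. Inf. Theory **57**, 1186 (2011).
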